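# The rate of convergence in de Finetti's theorem on an arbitrary Polish space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical measure of an exchangeable sequence converges in law to its de Finetti measure. We study the speed of this convergence in Wasserstein distance, for an arbitrary prior on an arbitrary Polish metric space. It is governed by two quantities: the length of the minimal spanning tree of the sample, and the smoothness of the prior with respect to the Fleming–Viot operator. We prove upper and lower bounds with universal constants. They give a necessary and sufficient condition for each rate $n^{-\delta}$, $0<\delta<1$, and they never differ by more than a logarithmic factor. A second upper bound uses the predictive distributions in place of smoothness, and it identifies the rate for every Dirichlet process. For the uniform base measure on $[0,1]^d$, the exact order is $(\log n)^{1-1/d}/n$ for the Dirichlet process and, when $d\ge2$, $n^{\alpha(1-1/d)-1}$ for the Pitman–Yor process.

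*Keywords:* de Finetti's theorem, Wasserstein distance, minimal spanning tree, Bayesian bootstrap, Dirichlet process.

*AMS subject classification:* 60G09, 60F05, 60G57.

## 1 Introduction

### 1.1 Overview and framework

Let $(S,\rho)$ be a complete separable metric space. An $S$-valued sequence $(X_k)_{k\ge1}$ is called exchangeable when finite permutations of the indices preserve its law. Such sequences are described by the following classical result [1].

**Theorem 1.1** (de Finetti; Hewitt and Savage). *If $(X_k)$ is exchangeable, there is a random probability measure $\mu$ on $S$ such that, given $\mu$, the $X_k$ are independent with law $\mu$.*

The law $\Pi$ of $\mu$ is the *prior*, or de Finetti measure. It is the limit of the laws of the empirical measures $\mu_n=n^{-1}\sum_{k\le n}\delta_{X_k}$. We ask how fast this limit is reached.

We assume throughout that $\mathbb E\rho(X_1,o)<\infty$ for some $o\in S$. Let $\mathcal P$ be the space of probability measures on $S$ with a first moment, with the Wasserstein distance $W$ of order 1. Let $d_W$ be the Wasserstein distance of order 1 between laws on $(\mathcal P,W)$. Put
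$$\Delta_n=d_W(\mu_n,\mu)=\sup_f|\mathbb Ef(\mu_n)-\mathbb Ef(\mu)|,\qquad \Delta_n^*=\sup_{m\ge n}\Delta_m,$$
where $f$ ranges over the 1-Lipschitz functions on $\mathcal P$.

For $S=\{0,1\}$, Goldstein and Reinert [12] obtained the order $1/n$ for Beta priors. Mijoule, Peccati and Swan [17], whose paper is our starting point, obtained it for every prior with a smooth density $p$ such that $\int_0^1u(1-u)|p'(u)|\,du<\infty$. They also showed that every exponent between $1/2$ and $1$ occurs. Dolera and Favaro [9] treated the Kolmogorov distance. For finite $S$, the order $1/n$ was proved by Berti, Pratelli and Rigo [5] under assumptions on the prior, and by Janson [15] for Pólya urns.

For general $S$, the estimates known to us, such as those in [3, 14], go through the inequality $\Delta_n\le\mathbb EW(\mu_n,\mu)$. Outside degenerate cases this never gives better than $n^{-1/2}$, so it misses the gain due to a smooth prior. For the Dirichlet process, Gan and Ross [11] have a bound of order $1/n$ for each smooth or polynomial test function. Its constant depends on higher derivatives or on the degree, and we shall see that this order can fail for $d_W$.

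### 1.2 Main results

Let $\operatorname{MST}(Z)$ be the length of a minimal spanning tree of a finite set $Z\subset S$. Define
$$T_n=\mathbb E\operatorname{MST}(X_1,\dots,X_n),\qquad \eta_k=\mathbb E\min_{i\le k}\rho(X_{k+1},X_i),\qquad G_n=\sum_{k=1}^{n-1}\eta_k .$$
Thus $G_n$ is the mean length of the greedy tree, which joins each observation to its nearest predecessor.

Let $\mathcal F$ be the class of functions $F(\nu)=\int\varphi\,d\nu^{\otimes m}$, where $m\ge2$ and $\varphi$ is symmetric and $\frac1m$-Lipschitz in each variable. These functions are 1-Lipschitz on $\mathcal P$. The Fleming–Viot operator acts on them by
$$LF(\nu)=\frac12\int\frac{d^2}{dr^2}\Big|_{r=0}F\big((1-r)\nu+r\delta_x\big)\,\nu(dx)=\binom m2\Big(\int\varphi(x_2,x_2,x_3,\dots,x_m)\,d\nu^{\otimes m}-F(\nu)\Big).$$
We define the roughness of a prior, and the associated $K$-functional, by
$$I(\Pi)=\sup_{F\in\mathcal F}\int LF\,d\Pi,\qquad K(t)=\inf_{\Pi'}\big\{d_W(\Pi,\Pi')+tI(\Pi')\big\}.$$
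The infimum runs over all priors with a first moment. In finite dimension, $K$-functionals are a classical tool for Bernstein polynomials; see [8].

**Theorem 1.2.** *There are universal constants $c,C>0$ such that, for every $(S,\rho)$, every prior and every $n\ge2$,*
$$c\Big(\frac{T_n}{n}+K(1/n)\Big)\le\Delta_n^*\le C\Big(\frac{G_n}{n}+K(1/n)\Big).\tag{1.1}$$
*One always has $T_n\le G_n\le4T_n\log n$. In each of the following cases $G_n=O(T_n)$, so that both sides of (1.1) have the same order:*

1. *$\rho$ is an ultrametric, for instance the discrete metric (then $G_n=T_n$);*
2. *$\rho=\rho_0^{\,b}$ for some metric $\rho_0$ and some $0<b<1$;*
3. *$T_k\le C'(k/n)^aT_n$ for all $k\le n$ and some $a,C'>0$.*

For the polynomial rates in part (a) below, no side condition is needed.

**Corollary 1.1.** *(a) Let $0<\delta<1$. On every space and for every prior, $\Delta_n=O(n^{-\delta})$ if and only if $T_n=O(n^{1-\delta})$ and $K(t)=O(t^\delta)$ as $t\to0$.*

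*(b) Let $S$ be countable with the discrete metric, so that $W$ is the total variation distance. Then $\Delta_n=O(1/n)$ if and only if $I(\Pi)<\infty$ and the number of atoms of $\mu$ has finite mean.*

When $S=\{0,1\}$ we have $G_n\le1$ and $LF=\frac12u(1-u)F''$. Under the hypothesis of [17], integration by parts gives $I(\Pi)\le\frac12\int_0^1|(u(1-u)p)'|\,du<\infty$. So (1.1) contains the order $1/n$ found there.

Our second result uses the predictive distributions $a_m=\mathbb P(X_{m+1}\in\cdot\mid X_1,\dots,X_m)$. They are often explicit, and their distance to $\mu_m$ has been studied for its own sake [4]. Put
$$\Lambda_n=\sum_{m\ge n}\frac{\mathbb EW(a_m,\mu_m)}{m+1}.$$

**Theorem 1.3.** *There is a universal constant $C$ such that, for every $(S,\rho)$, every prior and every $n\ge2$,*
$$\frac{T_n}{72\,n}\le\Delta_n^*\le C\Big(\frac{T_n}{n}+\Lambda_n\Big).$$

We write $u_n\cong v_n$ when $u_n=O(v_n)$ and $v_n=O(u_n)$.

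**Theorem 1.4.** *(a) For the Dirichlet process with mass $\theta>0$ and any base measure $H\in\mathcal P$, on any space,*
$$\frac{T_n}{72\,n}\le\Delta_n^*\le C(1+\theta)\frac{T_n}{n}.$$
*(b) If moreover $H$ is uniform on the Euclidean cube $[0,1]^d$, $d\ge1$, then $\Delta_n\cong(\log n)^{1-1/d}/n$.*

*(c) For the Pitman–Yor process with parameters $0<\alpha<1$ and $\theta>-\alpha$, and $H$ uniform on $[0,1]^d$, $d\ge2$, one has $\Delta_n\cong n^{\alpha(1-1/d)-1}$.*

**Remark 1.1.** We do not remove the logarithmic gap in (1.1) in general. It can be present, for instance, on the real line. There Theorem 1.3 still gives the exact order $1/n$ for the Dirichlet process on $[0,1]$. For the Pitman–Yor process on $[0,1]$ we only obtain $c/n\le\Delta_n\le C(\log n)/n$.

The strategy of [17] is to replace the sample mean by a Gaussian perturbation of its limit. We use instead two randomly weighted empirical measures, for which exact identities are available. The main difficulty is to make this replacement at a cost of only $T_n/n$.

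A short tour through the sample reduces the comparison to the unit interval. There, quantile functions turn repeated resampling into composition of subordinators. A coupling of Komlós–Major–Tusnády type [16] would lose a logarithm at this point. We avoid the loss by comparing compositions whose first three moments agree.

Section 2 fixes notation. Section 3 proves the spanning tree lower bound and carries out the replacement. Section 4 proves Theorems 1.2 and 1.3 and treats the Dirichlet process. Section 5 treats the Pitman–Yor process.

## 2 Definitions and notations

Constants $c,C$ may change from line to line. They are universal unless stated otherwise. We write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$. The set of measures $m^{-1}\sum_{i\le m}\delta_{x_i}$ is denoted by $\mathcal P_m$.

A random probability vector $(p_i)$, of finite random length, defines a *resampling kernel* $R$. It sends $\nu\in\mathcal P$ to the law of $\sum p_i\delta_{Y_i}$, where the $Y_i$ are i.i.d. with law $\nu$ and independent of $(p_i)$. We write $Rf(\nu)=\mathbb Ef(\sum p_i\delta_{Y_i})$, and $\Pi R$ for the image of $\Pi$. In $\Pi RR'$, the kernel $R$ acts first. Products and mixtures of resampling kernels are resampling kernels.

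Put $\epsilon(R)=d_W(\Pi R,\Pi)$. Coupling the $Y_i$ optimally shows that $R$ preserves 1-Lipschitz functions. Together with the convexity of $W$, this gives
$$d_W(\Pi R,\Pi'R)\le d_W(\Pi,\Pi'),\qquad \epsilon(R)\le\mathbb E\rho(X_1,X_2)=T_2 .\tag{2.1}$$
We also use freely that $d_W$ is convex under mixtures.

Three kernels with $m$ weights are needed:

- $B_m$ has equal weights, so that $\epsilon(B_m)=\Delta_m$.
- $U_m$ has Dirichlet$(1,\dots,1)$ weights. This is Rubin's Bayesian bootstrap [20].
- $V_m$ has Dirichlet$(2,\dots,2)$ weights. For two-point spaces it belongs to the family studied in [13].

We write $\mu_m^*=\sum_{i\le m}p_i\delta_{X_i}$, with Dirichlet$(1,\dots,1)$ weights independent of everything else. Its law is $\Pi U_m$.

For $A\in\{B,U,V\}$, set $A_m=A_1$ if $m\le0$, and let $A_M$ denote the mixture over a random size $M$. If $1\le m<m'$, we can couple $A_m$ and $A_{m'}$ by deleting the last $m'-m$ weights and renormalizing. The deleted mass has mean $(m'-m)/m'$. Hence, for random sizes $M,M'$ and any $k>0$,
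$$d_W(\Pi A_M,\Pi A_{M'})\le T_2\Big(\frac{\mathbb E|M-M'|}{k}+\mathbb P(M<k)\Big).\tag{2.2}$$

Finally, recall the *Pólya property*. Let $(p_1,\dots,p_{m+1})$ be Dirichlet$(1,\dots,1)$, and add $p_{m+1}$ to one of $p_1,\dots,p_m$ chosen uniformly. The resulting vector is again Dirichlet$(1,\dots,1)$, since its density is proportional to $\sum_ip_i=1$.

## 3 Bounds in the general case

### 3.1 Preliminaries

**Lemma 3.1.** *For $2\le k\le n$,*
$$T_k\le2T_n,\qquad \eta_n\le\eta_{n-1}\le\frac{2T_n}{n},\qquad \frac{T_n}{n}\le\frac{2T_k}{k},\qquad\frac{G_n}{n}\le\frac{2G_k}{k},\qquad T_n\le G_n\le2\sum_{j=2}^n\frac{T_j}{j}.$$
*Moreover $G_n/n\to0$, and the comparisons of $G_n$ with $T_n$ stated in Theorem 1.2 hold.*

*Proof.* Walking around a spanning tree gives a closed tour of at most twice its length. Skipping points then gives $T_k\le2T_n$.

Each point has an incident tree edge at least as long as the distance to its nearest neighbour. Each edge serves at most two points. By exchangeability, $n\eta_{n-1}\le2T_n$.

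The sequence $\eta_k$ is nonincreasing, and it tends to $0$ by separability and dominated convergence. Also $T_{k+1}\le T_k+\eta_k$. The other displayed inequalities follow, as do $G_n/n\to0$, $G_n\le4T_n\log n$ and case 3.

Kruskal's algorithm gives
$$\operatorname{MST}(Z)=\int_0^\infty(\kappa_Z(r)-1)\,dr,\tag{3.1}$$
where $\kappa_Z(r)$ counts the components of the graph joining points at distance less than $r$. For an ultrametric, the greedy tree has exactly $\kappa_Z(r)-1$ edges of length at least $r$. This proves case 1.

In case 2, take a tour whose edges have $\rho_0$-lengths $\ell_e$ with $\sum\ell_e^b\le2\operatorname{MST}$. The point $X_1$ and the points whose greedy edge has $\rho_0$-length at least $r$ form an $r$-separated set for $\rho_0$. So there are at most $\sum_e\min(1,\ell_e/r)$ such greedy edges. Integrating against $br^{b-1}dr$ gives $G_n\le2T_n/(1-b)$. ∎

**Proposition 3.1.** *For $n\ge2$, $T_n\le72\,n\,\Delta_n^*$.*

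*Proof.* Let $\nu\in\mathcal P_n$ have support $Z$. Let $\mathcal C_r$ be the set of components of $Z$ when points at distance less than $2r$ are joined. The open $r$-neighbourhoods $D^r$ of the sets $D\in\mathcal C_r$ are disjoint. Hence, for $x\in Z$ and $y\in S$,
$$\sum_{D\in\mathcal C_r}|\mathbf 1_D(x)-\mathbf 1_{D^r}(y)|\le2\cdot\mathbf 1\{\rho(x,y)\ge r\}.$$
Integrate in $r$ and against a coupling of $\nu$ with some $\nu'\in\mathcal P_m$. Since $m\nu'(D^r)$ is an integer,
$$W(\nu,\mathcal P_m)\ge\frac1{2m}\int_0^\infty\sum_{D\in\mathcal C_r}\|m\nu(D)\|\,dr.$$

Let $m$ be uniform on $\{n,\dots,2n-1\}$. If $D\ne Z$, then $m\nu(D)$ is uniform on a nontrivial finite subgroup of $\mathbb R/\mathbb Z$. The mean of $\|m\nu(D)\|$ is therefore at least $2/9$. By (3.1), the mean of $W(\nu,\mathcal P_m)$ is at least $\operatorname{MST}(Z)/(36n)$.

Apply this to $\nu=\mu_n$, and use $\mathbb EW(\mu_n,\mathcal P_m)\le d_W(\mu_n,\mu_m)\le2\Delta_n^*$. ∎

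The next lemma transfers estimates from the interval to any space. For kernels $R,R'$, let $d_0(R,R')$ be the value of $d_W(\Pi R,\Pi R')$ when $S=[0,1]$ and $\Pi$ is the point mass at Lebesgue measure.

**Lemma 3.2.** *Let each of $R,R'$ be a resampling kernel or the identity. For $n\ge2$,*
$$d_W(\Pi R,\Pi R')\le\int d_W(\delta_\nu R,\delta_\nu R')\,\Pi(d\nu)\le2T_n\Big(d_0(R,R')+\frac2n\Big).$$

*Proof.* Fix $\nu$ and a finite set $Z$. Let $\nu_Z$ be the image of $\nu$ under a nearest-point projection onto $Z$. Choose a closed tour of $Z$ of length at most $2\operatorname{MST}(Z)$. Let $Q:\mathbb R/\mathbb Z\to Z$ take the values $z\in Z$ in the order of the tour, on consecutive arcs of lengths $\nu_Z(\{z\})$.

Each map $Q_s=Q(\cdot+s)$ sends Lebesgue measure to $\nu_Z$. A uniformly rotated arc of length $t$ contains a given junction with probability $t$. Therefore
$$\int_0^1\rho(Q_s(u),Q_s(u'))\,ds\le2\operatorname{MST}(Z)\,|u-u'|.$$
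Push an optimal coupling for $d_0(R,R')$ forward by $Q_s$, with $s$ uniform and independent. This couples $\delta_{\nu_Z}R$ with $\delta_{\nu_Z}R'$. By (2.1),
$$d_W(\delta_\nu R,\delta_\nu R')\le2\int\rho(x,Z)\,\nu(dx)+2\operatorname{MST}(Z)\,d_0(R,R').$$
Take $\nu=\mu$ and $Z=\{X_1,\dots,X_n\}$, average, and use $\eta_n\le2T_n/n$. ∎

Computing the variance of the distribution function gives $d_0(U_m,\mathrm{Id})\le m^{-1/2}$. Consequently
$$\mathbb EW(\mu_m^*,\mu)\le2T_k\big(m^{-1/2}+2/k\big)\qquad(m\ge1,\ k\ge2).\tag{3.2}$$
Since $T_k/k\to0$, the left side tends to $0$ as $m\to\infty$.

### 3.2 Coupling randomly weighted points

Call a nonnegative random variable *admissible* if it has mean 1 and a fourth moment, and its law dominates a positive multiple of Lebesgue measure on some interval.

The next proof combines Lindeberg's replacement with integration by parts on a smooth component of the law, a device used for example in [2]. Matching of three moments also appears in Zaitsev's work on strong approximation [22].

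**Proposition 3.2.** *Let $p\in\{2,3\}$, and let $\xi,\xi'$ be admissible with the same first $p$ moments. Let $z_1,\dots,z_N$ be points of a metric space, with diameter $D$. Let $r_i(1)\le\dots\le r_i(N-1)$ be the distances from $z_i$ to the other points. Put $\nu=\sum\xi_i\delta_{z_i}/\sum\xi_i$, with i.i.d. copies $\xi_i$ of $\xi$, and $\nu=\delta_{z_1}$ if the sum vanishes. Define $\nu'$ likewise from $\xi'$. Then*
$$d_W(\nu,\nu')\le\frac CN\Big(D+\sum_{i=1}^N\sum_{k=1}^{N-1}\frac{r_i(k)}{k^{1+p/2}}\Big),$$
*where $C$ depends only on the laws of $\xi$ and $\xi'$.*

*Proof.* Let $f$ be 1-Lipschitz. For $x\in[0,\infty)^N$ with sum $\bar x$, put
$$F(x)=f\left(\frac{\sum_jx_j\delta_{z_j}+(N/2-\bar x)_+\delta_{z_1}}{\max(\bar x,N/2)}\right).$$
By Chebyshev's inequality, replacing $f(\nu)$ by $F(\xi_1,\dots,\xi_N)$ costs at most $CD/N$ in mean. The same holds for $\nu'$. For $t\ge0$ and the basis vectors $e_j$,
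$$|F(x+te_j)-F(x+te_l)|\le\frac{2t\rho(z_j,z_l)}N,\qquad|F(x+te_j)-F(x)|\le\frac{2tD}N.\tag{3.3}$$

We replace the $\xi_i$ by the $\xi_i'$ one at a time. At step $i$, let $Y$ be the vector of the other coordinates, with $Y_i=0$. It suffices to prove
$$|\mathbb EF(Y+\xi e_i)-\mathbb EF(Y+\xi'e_i)|\le\frac CN\Big(\sum_k\frac{r_i(k)}{k^{1+p/2}}+\frac D{N^{p/2}}\Big).\tag{3.4}$$

For small $a,\pi>0$, each of the two laws contains, with weight $\pi$, a translate $\psi$ of the density proportional to $(a^2-x^2)_+^8$. We may take it supported in $(0,\infty)$. Call $j\ne i$ *good* if $Y_j$ is drawn from this component. Condition on the set of good indices and on the other coordinates. Let $g$ be the number of good indices. If $g=0$, (3.3) gives the bound $CD/N$. Assume now that $g\ge1$.

Let $\Psi$ be the product density of the good coordinates. For vectors $v_1,\dots,v_p$ supported on these coordinates,
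$$\int|\partial_{v_1}\cdots\partial_{v_p}\Psi|\le C|v_1|_2\cdots|v_p|_2 .\tag{3.5}$$
To see this, note that $\partial_{j_1}\cdots\partial_{j_p}\Psi/\Psi$ is a product, over the distinct indices, of independent factors $\psi^{(r)}/\psi$ with $1\le r\le3$. These factors are centred and square integrable. Two such products are orthogonal unless their index sets coincide, and at most $p^p$ tuples share an index set. This bounds the $L^2(\Psi)$ norm of $\partial_{v_1}\cdots\partial_{v_p}\Psi/\Psi$ by the right side of (3.5), which proves (3.5).

Let $J=\lfloor\log_2g\rfloor$. For $0\le l\le J$, let $u_l$ be the average of the $e_j$ over the $2^l$ good points nearest to $z_i$. Let $R_l$ be the largest distance from $z_i$ to these points. Then $|u_l|_2=2^{-l/2}$, and
$$\partial_{u_0}^{p+1}=\sum_{l<J}(\partial_{u_l}-\partial_{u_{l+1}})\sum_{r=0}^p\partial_{u_l}^r\partial_{u_{l+1}}^{p-r}+\partial_{u_J}^{p+1}.$$
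Apply this identity to the conditional mean of $F(Y+\cdot)$. In each term, put the first derivative on $F$ and the other $p$ on $\Psi$. By (3.3) and (3.5), the conditional mean $h(t)$ of $F(Y+tu_0)$ satisfies, for $t\ge0$,
$$|h^{(p+1)}(t)|\le\frac CN\Big(\sum_{l\le J}2^{-lp/2}R_l+Dg^{-p/2}\Big).\tag{3.6}$$
Moreover $|F(Y+te_i)-F(Y+tu_0)|\le2tR_0/N$. By Taylor's formula and the equality of moments, the conditional version of the left side of (3.4) is at most $C$ times the right side of (3.6).

Let $\tilde r(s)$ be the distance from $z_i$ to the $s$-th nearest good point. Since $\tilde r$ is nondecreasing, the bracket in (3.6) is at most
$$C\sum_{s\le g}s^{-1-p/2}\tilde r(s)+CDg^{-p/2}.$$
If the $k$-th neighbour of $z_i$ is good, its rank among the good points has the law of $1+\mathrm{Bin}(k-1,\pi)$. For fixed $b>0$ one has $\mathbb E(1+\mathrm{Bin}(k-1,\pi))^{-b}\le Ck^{-b}$. In particular $\mathbb E(1+g)^{-p/2}\le CN^{-p/2}$, which also covers the case $g=0$. Averaging gives (3.4). ∎

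### 3.3 Equivalent formulation with bootstrapped versions of the prior

Let $\mathsf N$ be a Poisson process of rate 1. Put
$$x_B(\lambda)=\lambda,\qquad x_U(\lambda)=\mathsf N(\lambda),\qquad x_V(\lambda)=\mathsf N(2\lambda)/2.$$
For $A\in\{B,U,V\}$, let $A[\lambda]=A_M$ with $M=\lfloor x_A(\lambda)\rfloor-1$. In particular $B[n+1]=B_n$. Define
$$\omega_n=\sup_{\lambda\ge5n/4}\max\{\epsilon(U[\lambda]),\epsilon(V[\lambda])\}.$$

**Proposition 3.3.** *For $n\ge2$,*
$$\Delta_n^*\le5\,\omega_n+CT_n/n,\qquad\omega_n\le10\,\Delta_n^*+CT_n/n .$$

Together with Proposition 3.1, this shows that $\Delta_n^*$ and $\omega_n+T_n/n$ agree up to universal constants, for every prior.

The proof composes subordinators, in the spirit of Bertoin and Le Gall [6]. A *letter* is a pair $(A,c)$ with $A\in\{B,U,V\}$ and $c>0$. Its subordinator is $\sigma(t)=\gamma(x_A(ct))/c$, where $\gamma$ is a standard gamma process independent of $\mathsf N$. Its *signature* is
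$$(B,c)\mapsto\Big(\frac1c,\frac1{2c^2}\Big),\qquad(U,c)\mapsto\Big(\frac2c,0\Big),\qquad(V,c)\mapsto\Big(\frac3{2c},\frac3{8c^2}\Big).$$
The signature of a *word* $(A^1,c_1)\cdots(A^k,c_k)$ is the sum of the signatures of its letters.

Given a word and an integer $N\ge2$, take independent subordinators $\sigma_1,\dots,\sigma_k$ for its letters. Put
$$\ell_k=N,\qquad\ell_{j-1}=\sigma_j(\ell_j),\qquad M_j=\lfloor x_{A^j}(c_j\ell_j)\rfloor-1,$$
where $x_{A^j}$ is the process used in $\sigma_j$. Both $c_j\ell_j$ and $x_{A^j}(c_j\ell_j)$ have mean $c_jN$ and variance $O(N)$. The *kernel of the word* is the mixture of $A^1_{M_1}\cdots A^k_{M_k}$ over $(M_1,\dots,M_k)$.

**Lemma 3.3.** *If two words have the same signature, their kernels $R,R'$ satisfy $d_0(R,R')\le C/N$, with $C$ depending only on the words.*

*Proof.* On $[0,1]$, $W$ is the $L^1$ distance between distribution functions. It is also the $L^1$ distance between quantile functions. We use both facts.

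**Step 1: one letter.** Fix a letter $(A,c)$ and $\ell\ge0$. Put $x=x_A(c\ell)$ and $M=\lfloor x\rfloor-1$. For $v\in[0,1]$ let $\tilde q(v)=\sigma(\ell v)/\sigma(\ell)$, with $\tilde q(v)=v$ if $\sigma(\ell)=0$. Since the increments are exchangeable,
$$\mathbb E|\tilde q(v)-\tilde q(v')|=|v-v'|.\tag{3.7}$$

We construct a random function $q$ with two properties. First, given $(x,\sigma(\ell))$, it is distributed as the quantile function of the measure obtained by applying $A_M$ to Lebesgue measure. Second,
$$\mathbb E|q(v)-\tilde q(v)|\le\mathbb E\min(1,C/x)\qquad(0<v<1).\tag{3.8}$$
If $x<2$, let $q$ be an independent uniform constant. If $x\ge2$, let $q(v)=\gamma(j(v))/\gamma(M+1)$, where $j$ is defined as follows.

- For $A=B$, take $j(v)=\lceil Mv\rceil$.
- For $A=U$ or $V$, let $a=1$ or $2$ respectively. Given $x$, the $ax$ jump times of $v\mapsto\mathsf N(ac\ell v)$ are i.i.d. uniform on $[0,1]$. Keep $aM-1$ of them, chosen at random, which discards at most four. Let $\mathsf N'(v)$ count the retained times in $[0,v]$, and put $j(v)=1+\lfloor\mathsf N'(v)/a\rfloor$. The $M$ level sets of $j$ have Dirichlet$(a,\dots,a)$ lengths.

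Given $x$, the ratios $\gamma(i)/\gamma(M+1)$, $i\le M$, are uniform order statistics. They are independent of $j$, and also of $\gamma(x)$ because $M+1\le x$. So $q$ has the required conditional law.

In all cases $y=x_A(c\ell v)$ satisfies $|j(v)-y|\le C$. Averaging over $\gamma$ only,
$$\mathbb E\Big|\frac{\gamma(j(v))}{\gamma(M+1)}-\frac{\gamma(y)}{\gamma(x)}\Big|\le\frac{j(v)}{M+1}-\frac{j(v)}x+\frac{|j(v)-y|}x\le\frac Cx.$$
This proves (3.8).

**Step 2: a word.** Apply Step 1 to the letters from right to left, with $\ell=\ell_j$, to get $q_j$ and $\tilde q_j$. Given all the $\ell_j$ and $M_j$, the $q_j$ are independent with the laws described there. Resampling commutes with taking images of measures. Hence $q_1\circ\dots\circ q_k$ is the quantile function of a random measure with law $\delta_{\mathrm{Leb}}R$.

Let $\sigma=\sigma_1\circ\dots\circ\sigma_k$, which is again a subordinator. Outside the exponentially unlikely event $\sigma(N)=0$, we have $\tilde q_1\circ\dots\circ\tilde q_k(v)=\sigma(Nv)/\sigma(N)$.

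Use (3.7) and (3.8) for each letter, conditionally on the letters to its right. The errors add, and each is $O(1/N)$ by Chebyshev's inequality. Thus
$$\mathbb E\int_0^1\Big|q_1\circ\dots\circ q_k(v)-\frac{\sigma(Nv)}{\sigma(N)}\Big|\,dv\le\frac CN,\tag{3.9}$$
with any value in $[0,1]$ assigned to $0/0$.

**Step 3: matching moments.** For a subordinator with mean 1 at time 1, let $\kappa_2,\kappa_3$ be its cumulants at time 1. Composing subordinators composes their cumulant generating functions. So the pair $(\kappa_2,\kappa_3-\frac32\kappa_2^2)$ is additive under composition.

This pair equals $(1/c,1/(2c^2))$ for $\gamma(ct)/c$, and $(1/c,-1/(2c^2))$ for $\mathsf N(ct)/c$. For $\sigma$ it is therefore the signature of the word. Hence the variables $\xi=\sigma(1)$ and $\xi'=\sigma'(1)$ of our two words share three moments. They are admissible, being mixtures of gamma laws (and possibly of $\delta_0$) with all moments finite.

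Apply Proposition 3.2 with $p=3$, $z_i=i/N$ and $\xi_i=\sigma(i)-\sigma(i-1)$. Since $r_i(k)\le k/N$, it gives $d_W(\nu,\nu')\le C/N$. When $\sigma(N)>0$, the distribution function of $\nu$ is within $1/N$ of $v\mapsto\sigma(Nv)/\sigma(N)$ in $L^1$. So the two normalized subordinators can be coupled at mean $L^1$ distance at most $C/N$. The lemma follows from (3.9). ∎

*Proof of Proposition 3.3.* For a word, let $R^{(j)}$ be the mixture of $A^j_{M_j}\cdots A^k_{M_k}$. Given $\sigma_{j+1},\dots,\sigma_k$, its first factor averages to $A^j[c_j\ell_j]$. By (2.1),
$$d_W(\Pi R^{(j)},\Pi R^{(j+1)})\le\mathbb E\,\epsilon(A^j[c_j\ell_j]).$$
The kernel $R=R^{(1)}$ of the word therefore satisfies
$$\big|\epsilon(R)-\epsilon(A^k[c_kN])\big|\le\sum_{j<k}\mathbb E\,\epsilon(A^j[c_j\ell_j]).\tag{3.10}$$

In each row below, the two words have the same signature. Powers denote repetition.

| First word | Second word | Signature |
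|---|---|---|
| $(U,2)^2(B,1)$ | $(V,3/2)^3$ | $(3,1/2)$ |
| $(B,1)(U,1)$ | $(B,3)^9$ | $(3,1/2)$ |
| $(V,1)$ | $(B,2)^3$ | $(3/2,3/8)$ |

By Lemmas 3.2 and 3.3, the kernels in each row satisfy $|\epsilon(R)-\epsilon(R')|\le CT_n/n$ whenever $N\ge n$.

Use the first row with $N=n+1$. For each of its five letters of type $U$ or $V$, we have $c_j\ell_j\ge5n/4$ except with probability at most $C/n$. On the exceptional event we use $\epsilon\le T_2\le2T_n$. Then (3.10) gives $\Delta_n\le5\omega_n+CT_n/n$. Since $\omega_n$ is nonincreasing, Lemma 3.1 extends this bound to $\Delta_n^*$.

Now let $\lambda\ge5n/4$, and use the other two rows with $N=\lceil\lambda\rceil$. Each letter of type $B$ has $M_j\ge n$ except with probability at most $C/n$. By (3.10), both $\epsilon(U[N])$ and $\epsilon(V[N])$ are at most $10\Delta_n^*+CT_n/n$. By (2.2), passing from $N$ to $\lambda$ costs at most $CT_2/n$. ∎

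## 4 Bounds in terms of the smoothness of the prior

We first replace the Poisson sizes in $\omega_n$ by more convenient ones. Put $\beta_n=\sup_{m\ge n}\epsilon(U_m)$. Let $\tilde V_k=V_M$ with $M\sim\mathrm{Bin}(k,1/2)$.

We use the $L^1$ Berry–Esseen theorem [7, Chapter 4]. It states that a sum of i.i.d. copies of $Y$ is within Wasserstein distance $\mathbb E|Y-\mathbb EY|^3/\operatorname{Var}Y$ of the normal law with the same mean and variance.

Both $\mathsf N(k)/2$ and $\mathrm{Bin}(k,1/2)$ have mean $k/2$ and variance $k/4$. They can therefore be coupled at bounded mean distance. Taking $k=\lceil2\lambda\rceil$ and using (2.2) and Chebyshev's inequality, we get
$$\omega_n\le\max\Big\{\beta_n,\ \sup_{k\ge5n/2}\epsilon(\tilde V_k)\Big\}+\frac{CT_2}n.\tag{4.1}$$

### 4.1 A general bound

For finite $S$, the operator $U_m$ is the genuine Bernstein–Durrmeyer operator, and identities of the following kind are known; see [18, 21]. We include a proof.

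**Lemma 4.1.** *Let $m\ge2$, let $f$ be 1-Lipschitz on $\mathcal P$, and let $F\in\mathcal F$. Then $U_mf\in\mathcal F$, and*
$$LU_mf=\binom m2(U_{m-1}f-U_mf),\qquad U_mLF=\binom m2(U_{m-1}F-U_mF).$$

*Proof.* We have $U_mf(\nu)=\int\varphi\,d\nu^{\otimes m}$ with $\varphi(x)=\mathbb Ef(\sum p_i\delta_{x_i})$. This function is symmetric and $\frac1m$-Lipschitz in each variable. The first identity is then the Pólya property.

For the second, fix $x_1,\dots,x_m$ and consider the polynomial $\phi(p)=F(\sum p_i\delta_{x_i})$, with $p$ uniform on the simplex. For each $i$ write $p=(1-v)p'+ve_i$. Here $v=p_i$ has density $(m-1)(1-v)^{m-2}$, and $p'$ is independent of $v$ and uniform on the opposite face. Let $h_i(v)=\phi((1-v)p'+ve_i)$. Integration by parts gives
$$\mathbb E\,LF\Big(\sum p_i\delta_{x_i}\Big)=\frac12\sum_i\mathbb E\big[p_i(1-p_i)^2h_i''\big]=\frac12\sum_i\mathbb E\big[((m+1)p_i-1)(1-p_i)h_i'\big].$$
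Since $(1-p_i)h_i'=\nabla\phi\cdot(e_i-p)$ and $\sum_ip_i(e_i-p)=0$, the terms with the factor $(m+1)p_i$ sum to zero. A second integration by parts gives
$$\mathbb E[(1-p_i)h_i']=(m-1)\big(\mathbb E\phi(p)-\mathbb E\phi(p')\big).$$
It remains to integrate against $\nu^{\otimes m}$. ∎

**Proposition 4.1.** *For $n\ge2$, $\beta_n\le2K(1/n)$ and $K(1/n)\le2\omega_n+CT_2/n$.*

*Proof.* Sum the first identity of Lemma 4.1 and use (3.2). For every prior $\Pi'$ this gives
$$d_W(\Pi'U_m,\Pi')\le I(\Pi')\sum_{j>m}\binom j2^{-1}=\frac{2I(\Pi')}m.$$
By (2.1), $\epsilon(U_m)\le2d_W(\Pi,\Pi')+2I(\Pi')/m$. This proves the first claim.

For the second, put $w=\omega_n+CT_2/n$. By (2.2), with $C$ large enough, both $\epsilon(U_{\mathsf N(\lambda)})$ and $\epsilon(U_{\mathsf N(\lambda)+1})$ are at most $w$ for all $\lambda\ge2n$. Define
$$\Pi'=2n\int_{2n}^\infty\Pi U_{\mathsf N(\lambda)}\,\frac{d\lambda}{\lambda^2}.$$
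Then $d_W(\Pi,\Pi')\le w$. For $m\ge2$, the weight of $\Pi U_m$ in $\Pi'$ is
$$\frac{2n}{m(m-1)}\int_{2n}^\infty e^{-\lambda}\frac{\lambda^{m-2}}{(m-2)!}\,d\lambda=n\binom m2^{-1}\mathbb P(\mathsf N(2n)\le m-2).$$
Also $U_1LF=0$, because $LF$ vanishes at Dirac masses. The second identity of Lemma 4.1 now telescopes:
$$\int LF\,d\Pi'=n\int\big(U_{\mathsf N(2n)+1}F-F\big)\,d\Pi\le nw.$$
Thus $I(\Pi')\le nw$, and $K(1/n)\le2w$. ∎

**Proposition 4.2.** *If $k\ge5n/2$, then $\epsilon(\tilde V_k)\le\beta_n+CG_n/n$.*

*Proof.* Apply Proposition 3.2 with $p=2$ to the points $X_1,\dots,X_k$. Let $\xi$ be the product of independent Bernoulli$(1/2)$ and Gamma$(2)$ variables. Let $\xi'$ be $3/2$ times the product of independent Bernoulli$(2/3)$ and standard exponential variables. Both have mean 1 and second moment 3.

The resulting measures have laws $\Pi\tilde V_k$ and $\Pi U_{M'}$, with $M'\sim\mathrm{Bin}(k,2/3)$. Chebyshev's inequality gives $\epsilon(U_{M'})\le\beta_n+CT_2/n$.

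It remains to evaluate the bound of Proposition 3.2. The mean diameter is at most $T_k\le G_k$. Reveal the $k-1$ points other than $X_1$ in uniformly random order. The first time that one of the $j$ nearest appears has mean $k/(j+1)$. So the $j$-th neighbour is the nearest revealed point for $k/j-k/(j+1)$ steps on average. By exchangeability,
$$G_k=k\,\mathbb E\sum_{j=1}^{k-1}\frac{r_1(j)}{j(j+1)}.$$
Hence $d_W(\Pi\tilde V_k,\Pi U_{M'})\le CG_k/k\le CG_n/n$. ∎

*Proof of Theorem 1.2.* The lower bound follows from Propositions 3.1, 3.3 and 4.1. The upper bound follows from Proposition 3.3, inequality (4.1), and Propositions 4.1 and 4.2. The remaining assertions are in Lemma 3.1. ∎

*Proof of Corollary 1.1.* If $T_n=O(n^{1-\delta})$ with $\delta<1$, then $G_n=O(n^{1-\delta})$ by Lemma 3.1. Since $K$ is nondecreasing, (a) follows.

In (b), $T_n=G_n$ increases to the mean number of atoms minus one. Each $LF$ is Lipschitz, so $I$ is lower semicontinuous for $d_W$. Therefore $K(t)=O(t)$ exactly when $I(\Pi)<\infty$. ∎

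### 4.2 A bound through the predictive distributions

**Lemma 4.2.** *Write $X=(X_1,\dots,X_n)$. Let $g(x,\nu)$ be measurable and 1-Lipschitz in $\nu$, with $g(X,\mu)$ integrable. Then*
$$|\mathbb Eg(X,\mu_n^*)-\mathbb Eg(X,\mu)|\le\Lambda_n.$$
*In particular $\beta_n\le\Lambda_n$.*

*Proof.* For $m\ge n$, take independent Dirichlet$(1,\dots,1)$ weights $(p_1,\dots,p_{m+1})$ and put
$$h(y)=\mathbb E\Big[g\Big(X,\sum_{i\le m}p_i\delta_{X_i}+p_{m+1}\delta_y\Big)\Bigm|X_1,\dots,X_m\Big].$$
This function is $\frac1{m+1}$-Lipschitz. By the definition of $a_m$, we have $\mathbb E\int h\,da_m=\mathbb Eg(X,\mu_{m+1}^*)$. By the Pólya property, $\mathbb E\int h\,d\mu_m=\mathbb Eg(X,\mu_m^*)$. These two numbers differ by at most $\mathbb EW(a_m,\mu_m)/(m+1)$. Sum over $m$ and use (3.2). ∎

**Proposition 4.3.** *If $k\ge5n/2$, then $\epsilon(\tilde V_k)\le2\Lambda_n+CT_n/n$.*

*Proof.* Let $\mathcal I$ be a uniformly random subset of $\{1,\dots,k\}$, and let $E_i,E_i'$ be standard exponential variables. Take all of these independent of each other and of the $X_i$. Let $\nu,\nu',\nu''$ be the normalizations of
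$$\sum_{i\in\mathcal I}E_i\delta_{X_i},\qquad\sum_{i\in\mathcal I}E_i'\delta_{X_i},\qquad\frac12\sum_{i\le k}E_i'\delta_{X_i}.$$

The normalized sum of the first two measures has the form $Y\nu+(1-Y)\nu'$. Its law is $\Pi\tilde V_k$, with the convention that it equals $\delta_{X_1}$ when $\mathcal I$ is empty.

The normalized sum of the first and third has the form $Y'\nu+(1-Y')\nu''$. Its law is $\Pi U_k$, because $\mathbf 1_{\mathcal I}(i)E_i+E_i'/2$ is standard exponential. Indeed its Laplace transform is
$$\frac12\Big(1+\frac1{1+s}\Big)\frac1{1+s/2}=\frac1{1+s}.$$

We compare these two random measures. The event $|\mathcal I|<2k/5$ contributes at most $CT_2/k$. We work on its complement, where $|\mathcal I|\ge n$.

Given $\mathcal I$, the variable $Y$ is independent of $(\nu,\nu')$, and $Y'$ is independent of $(\nu,\nu'')$. Both $Y$ and $Y'$ are within $C/\sqrt k$ of $1/2$ in mean. By (3.2), the conditional means of $W(\nu,\nu')$ and $W(\nu,\nu'')$ are at most $CT_k/\sqrt k$. So replacing $Y$ and $Y'$ by $1/2$ costs at most $CT_k/k$.

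Now condition on $\mathcal I$ and $(E_i)$. Apply Lemma 4.2 to $\nu'$, after relabelling $\mathcal I$ by exchangeability, and then to $\nu''$. It shows that the laws of $\frac12(\nu+\nu')$ and $\frac12(\nu+\nu'')$ are each within $\Lambda_n/2$ of the law of $\frac12(\nu+\mu)$.

Hence $d_W(\Pi\tilde V_k,\Pi U_k)\le\Lambda_n+CT_k/k$. Finally $\epsilon(U_k)\le\Lambda_n$ and $T_k/k\le2T_n/n$. ∎

*Proof of Theorem 1.3.* The lower bound is Proposition 3.1. For the upper bound, combine Proposition 3.3, inequality (4.1), Lemma 4.2 and Proposition 4.3. ∎

### 4.3 Application to the Dirichlet process

*Proof of Theorem 1.4(a).* Here $a_m=(\theta H+m\mu_m)/(\theta+m)$; see [19]. Put $\bar\rho=\iint\rho\,dH\,dH$. Then $T_2=\theta\bar\rho/(1+\theta)$, and
$$\mathbb EW(a_m,\mu_m)=\frac\theta{\theta+m}\,\mathbb EW(H,\mu_m)\le\frac{\theta\bar\rho}m.$$
Thus $\Lambda_n\le(1+\theta)T_2/n$, and Theorem 1.3 applies. ∎

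From now on $H$ is uniform on $[0,1]^d$, and constants may depend on $d$, $\theta$ and $\alpha$. The next lemma gives lower bounds on $\Delta_n$ for each $n$, and not only on $\Delta_n^*$.

Divide $[0,1]^d$ into cubes $Q$ of side $h$, with $1/h$ an integer. Let $Q'$ be the concentric cube of side $h/2$. Call $Q$ *marked* if
$$\|n\mu(Q')\|\ge1/4\qquad\text{and}\qquad n\mu(Q\setminus Q')\le1/8.$$

**Lemma 4.3.** *If each cube is marked with probability at least $c_0$, then $\Delta_n\ge c_0h^{1-d}/(64n)$.*

*Proof.* For $0<r<h/4$, let $Q_r\subset Q$ be the $r$-neighbourhood of $Q'$. If $Q$ is marked and $\nu\in\mathcal P_n$, then $|\mu(Q_r)-\nu(Q_r)|\ge1/(8n)$. On the other hand,
$$\sum_Q\int_0^{h/4}|\mathbf 1_{Q_r}(x)-\mathbf 1_{Q_r}(y)|\,dr\le2|x-y|.$$
So $W(\mu,\mathcal P_n)$ is at least $h/(64n)$ times the number of marked cubes. Finally $\Delta_n\ge\mathbb EW(\mu,\mathcal P_n)$. ∎

*Proof of Theorem 1.4(b).* Any $k$ points of the cube have a spanning tree of length at most $Ck^{1-1/d}$ [10]. The sample contains $O(\log n)$ distinct values on average [19]. By concavity, $T_n\le C(\log n)^{1-1/d}$, and (a) gives the upper bound.

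For the lower bound take $h^{-d}\cong\log n$, with $n$ large. Write $\mu=\zeta/\zeta(S)$, where $\zeta$ is a gamma random measure. The variables
$$x=\zeta(Q'),\qquad y=\zeta(Q\setminus Q'),\qquad z=\zeta(Q^c)$$
are independent and gamma distributed. The first two have shape parameters of order $1/\log n$. Hence the event $\{y\le1/(8n),\ 1\le z\le2\}$ has probability at least $c$.

Given such $y$ and $z$, the density of $\mu(Q')=x/(x+y+z)$ at $u\in[1/n,1/2]$ is at least $c/(u\log n)$. Its integral over $\{u:\|nu\|\ge1/4\}$ is thus bounded below. Lemma 4.3 applies. ∎

## 5 The rate $n^{\alpha(1-1/d)-1}$ for the Pitman–Yor process

We use the following facts from [19, Chapters 3 and 4]. Let $\zeta=\sum_ix_i\delta_{Y_i}$, where the $(x_i,Y_i)$ form a Poisson process of intensity $x^{-1-\alpha}dx\,H(dy)$. The total mass $s=\zeta(S)$ is a positive stable variable. It has a continuous positive density on $(0,\infty)$, and finite moments of every real order below $\alpha$.

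The Pitman–Yor prior is the law of $\zeta/s$ under the probability measure with density proportional to $s^{-\theta}$. A sample of size $n$ from it contains $O(n^\alpha)$ distinct values on average. In this section, $\mathbb E$ refers to the Poisson process without the factor $s^{-\theta}$.

**Proposition 5.1.** *For $d\ge1$ and $J=\lceil\log_2n\rceil$,*
$$K(1/n)\le\frac Cn\sum_{l=0}^J2^{\alpha l(1-1/d)}.$$

*Proof.* We move the small atoms onto larger ones. We then bound the roughness of the new prior by integrating by parts in the sizes of the remaining atoms.

**Step 1: layers.** Let $\chi$ be smooth and nondecreasing, equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty)$. Choose it so that $|\chi'|^q(\chi(1-\chi))^{1-q}$ is bounded on $(1/2,1)$ for every $q\ge1$. The usual construction from $e^{-1/x}$ has this property. Put
$$\psi_0=\chi,\qquad\psi_l(x)=\chi(2^lx)-\chi(2^{l-1}x)\quad(l\ge1).$$
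These functions sum to 1. Independently assign atom $i$ to layer $l(i)=l$ with probability $\psi_l(x_i)$.

The numbers $n_l$ of atoms in the layers are independent Poisson variables with means of order $2^{\alpha l}$. Let $\mathcal G$ be generated by these counts and by the locations of the atoms in each layer. Given $\mathcal G$, the sizes are independent, with density $g_l\propto\psi_l(x)x^{-1-\alpha}$ in layer $l$. For $l\ge1$ they are at most $2^{1-l}$.

Put $\tau_j=|g_{l(j)}'/g_{l(j)}|(x_j)$. For each finite $q$, the conditional $L^q$ norm of $\tau_j$ is at most $C_q2^{l(j)}$. In layer 0, the conditional $L^q$ norm of $x_j\tau_j$ is also finite.

Fix $b>1$ with $-\theta b<\alpha$, and let $b'$ be the conjugate exponent. Define
$$\Xi=\mathbb E\big[\big(s^{-\theta}(1+1/s)\big)^b\bigm|\mathcal G\big]^{1/b}.$$
This variable depends only on the counts, and it belongs to $L^b$.

Let $j_l(i)$ be the atom nearest to $Y_i$ among the layers $0,\dots,l$, and let $\rho_l(i)$ be its distance to $Y_i$. If there is no such atom, in particular if $l=-1$, put $\rho_l(i)=\sqrt d$ and $\partial_{j_l(i)}=0$. Put also $n_{-1}=0$.

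For $l(i)\ge l$, the mean of $\rho_{l-1}(i)$ given the counts is at most $C(1+n_{l-1})^{-1/d}$. Hölder's inequality and the moments of the Poisson law give
$$\mathbb E\Big[\Xi\sum_{i:\,l(i)\ge l}2^{l-l(i)}\rho_{l-1}(i)\Big]\le C\Big\|(1+n_{l-1})^{-1/d}\sum_{l'\ge l}2^{l-l'}n_{l'}\Big\|_{L^{b'}}\le C2^{\alpha l(1-1/d)}.\tag{5.1}$$

**Step 2: a nearby prior.** Let $\mu'=s^{-1}\sum_ix_i\delta_{Y_{j_J(i)}}$, with $\mu'=\delta_0$ if the layers $0,\dots,J$ are empty. Let $\Pi'$ be its law under the tilted measure. Only atoms in layers above $J$ have moved. By (5.1) with $l=J+1$,
$$d_W(\Pi,\Pi')\le C\,\mathbb E\Big[s^{-\theta-1}\sum_{i:\,l(i)>J}x_i\rho_J(i)\Big]\le C2^{-J}2^{\alpha J(1-1/d)}.\tag{5.2}$$

**Step 3: its roughness.** For $F\in\mathcal F$, regard $\phi=F(\mu')$ as a function of the sizes $x_j$ with $l(j)\le J$. Since $F$ is 1-Lipschitz,
$$|\partial_j\phi|\le\frac{\sqrt d}s,\qquad|\partial_j\phi-\partial_{j'}\phi|\le\frac{|Y_j-Y_{j'}|}s.$$
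Differentiate twice. The first-order terms cancel because $\int(\delta_y-\mu')\,\mu'(dy)=0$, and we obtain
$$LF(\mu')=\frac s2\sum_ix_i\,\partial_{j_J(i)}^2\phi=\frac s2\sum_{l=0}^J\ \sum_{i:\,l(i)\ge l}x_i\,D^+_{l,i}D^-_{l,i}\phi,\qquad D^\pm_{l,i}=\partial_{j_l(i)}\pm\partial_{j_{l-1}(i)}.$$
The second equality is a telescoping sum, in which $D^-_{l,i}=0$ for $l>l(i)$. The second derivatives of $\phi$ are $O(s^{-2})$, so we may multiply by $s^{-\theta}$ and take expectations term by term.

We have $|D^-_{l,i}\phi|\le2\rho_{l-1}(i)/s$. The indices in $D^+_{l,i}$ are $\mathcal G$-measurable, so we can integrate by parts in these variables given $\mathcal G$. The boundary terms vanish; in layer 0 this uses $\theta+\alpha>0$. We get
$$\big|\mathbb E[s^{1-\theta}x_iD^+_{l,i}D^-_{l,i}\phi\mid\mathcal G]\big|\le C\rho_{l-1}(i)\sum_{j\in\{j_l(i),\,j_{l-1}(i)\}}\mathbb E\Big[s^{-\theta}\Big(\frac{x_i}s+\mathbf 1_{j=i}+x_i\tau_j\Big)\Bigm|\mathcal G\Big].$$

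The three terms in the bracket are bounded as follows.

- We have $x_i/s\le C2^{-l(i)}(1+1/s)$.
- The equality $j=i$ forces $l=l(i)$.
- The conditional $L^{b'}$ norm of $x_i\tau_j$ is at most $C2^{l-l(i)}$. When $l(i)=0$, this holds because $l=0$ and $j=i$.

By Hölder's inequality, the right side is at most $C\,\Xi\,2^{l-l(i)}\rho_{l-1}(i)$. Now (5.1) gives $I(\Pi')\le C\sum_{l\le J}2^{\alpha l(1-1/d)}$. Together with (5.2), this proves the proposition. ∎

**Proposition 5.2.** *For $d\ge1$ and large $n$, $\Delta_n\ge c\,n^{\alpha(1-1/d)-1}$.*

*Proof.* Take $h^{-d}\cong n^\alpha$ in Lemma 4.3. The variables $\zeta(Q')$, $\zeta(Q\setminus Q')$ and $\zeta(Q^c)$ are independent, and $\zeta(D)$ has the law of $H(D)^{1/\alpha}s$ for every Borel set $D$. So the event
$$n\zeta(Q')\in[0.4,\,0.7],\qquad n\zeta(Q\setminus Q')\le1/8,\qquad\zeta(Q^c)\in[1,\,1.1]$$
has probability bounded below. On this event $1\le s\le1.6$. Hence $Q$ is marked, and the tilted probability of the event is also bounded below. ∎

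*Proof of Theorem 1.4(c).* As in the proof of (b), $T_n\le Cn^{\alpha(1-1/d)}$. For $d\ge2$, Lemma 3.1 gives the same bound for $G_n$. Theorem 1.2 and Proposition 5.1 then give the upper bound, and Proposition 5.2 gives the lower bound. For $d=1$, the same argument gives $G_n+nK(1/n)=O(\log n)$, and hence the estimate stated in Remark 1.1. ∎
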